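\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title[Excited random walks with general cookie stacks]{Quenched functional limit laws for excited random walks with general cookie stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
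We study one-dimensional excited random walks in spatially stationary and ergodic environments. The stacks are subject only to moment conditions and weak ellipticity. These conditions define two parameters $\theta$ and $\tilde\theta$. If both are less than one, then in almost every environment the rescaled walk and its local times converge jointly to a Brownian motion perturbed at its extrema and its local times. Otherwise the walk is superdiffusive. This contains the known limit theorems on $\Z$ for non-negative, bounded, periodic and Markovian stacks in the non-boundary case. It also covers infinitely many cookies of both signs in ergodic environments, where we obtain a criterion for recurrence and transience away from the critical value. An example shows that our variance condition cannot be replaced by Donsker's invariance principle for the stacks.
\end{abstract}

\maketitle

\section{Introduction}

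An excited random walk (ERW) on $\Z$ is specified by a \emph{cookie environment} $\w=\{\w_y(j)\}_{y\in\Z,\,j\ge1}$ with entries in $[0,1]$. The walk $X$ starts at $0$. When it stands at $y$ for the $j$-th time, it moves to $y+1$ with probability $\w_y(j)$ and to $y-1$ otherwise. If $\w$ is random, the law of $X$ given $\w$ is called \emph{quenched}, and its mean is called \emph{averaged}. See \cite{KZ13} for a survey.

The diffusive scaling limits known for these walks are Brownian motions perturbed at their extrema. For $\alpha,\beta<1$, the $(\alpha,\beta)$-BMPE is the solution of
\begin{equation}\label{bmpe}
W_t=B_t+\alpha\sup_{s\le t}W_s+\beta\inf_{s\le t}W_s,\qquad W_0=0,
\end{equation}
where $B$ is a standard Brownian motion. This equation has a pathwise unique continuous solution, which is adapted to $B$ \cite{PW97,CD99}. Convergence to a multiple of a BMPE has been established in the following settings, where $\delta=\E\sum_j(2\w_0(j)-1)$.
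\begin{itemize}
\item \textbf{Non-negative cookies.} The stacks are stationary and ergodic in space, $\w_y(j)\ge1/2$, and $\delta<1$. The limit is quenched \cite{Dol11}. The recurrence criterion is in \cite{Zer05}.
\item \textbf{Boundedly many cookies.} The stacks are i.i.d., $\w_y(j)=1/2$ for $j$ beyond a fixed bound, and $|\delta|<1$. The limit is averaged \cite{DK12}. The recurrence criterion is in \cite{KZ08}.
\item \textbf{Periodic stacks.} All sites carry the same periodic sequence with mean $1/2$. Here $\delta$ is replaced by two parameters $\theta,\tilde\theta$ \cite{KOS16}, and Kosygina and Peterson \cite{KP16} proved convergence when both are less than one.
\item \textbf{Markovian stacks.} The stacks are generated by independent copies of a finite Markov chain \cite{KP17}. The averaged limit was conjectured in \cite{KP16} and proved by Kosygina, Mountford and Peterson \cite{KMP22}.
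\end{itemize}
Each of these results relies on the particular form of the stacks, and all those allowing cookies of both signs need spatial independence. The aim of this paper is to remove both restrictions.

A general theorem of a different kind was recently proved by Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP26}, following \cite{KP25}, and was applied there to self-repelling walks. It derives a functional limit theorem from the joint convergence of the local time profiles together with their merging and absorption points. That convergence is a hypothesis which has to be verified for each model. For general stacks in ergodic environments, controlling merging and absorption is the main difficulty.

\subsection{Main results}

It is convenient to record the steps prescribed at a site rather than their probabilities, as in \cite{HS12,ABO16}. A \emph{stack of arrows} is a sequence in $\{-1,1\}$ with infinitely many terms of each sign. Given stacks $\xi_y$, $y\in\Z$, the walk makes the step $\xi_y(j)$ on its $j$-th visit to $y$. An \emph{environment} is a sequence $\mu=(\mu_y)_{y\in\Z}$ of probability measures on stacks. Under $P_\mu$ the stacks are independent and $\xi_y$ has law $\mu_y$. The quenched law of an ERW is obtained when each $\mu_y$ is a product of Bernoulli measures. The averaged law of an ERW with i.i.d.\ cookie stacks is obtained when all $\mu_y$ equal one mixture of such products.

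Let $S_y(m)$ be the number of $+1$'s preceding the $m$-th $-1$ in $\xi_y$, with $S_y(0)=0$, and put
\[
\Delta_y(m,d)=S_y(m+d)-S_y(m)-d,\qquad m,d\ge0.
\]

\begin{asm}\label{asm}
The sequence $(\mu_y)$ is stationary and ergodic under $\P$. Writing $\Delta=\Delta_0(m,d)$, the following hold.
\begin{enumerate}
\item[(A1)] The limit $\rho_0=\lim_{m\to\infty}E_\mu[S_0(m)-m]$ exists $\P$-a.s.
\item[(A2)] There is a random variable $\nu_0$ with $\E\nu_0>0$ such that $\P$-a.s., for every $\e>0$,
\[
d^{-1}E_\mu\big[\Delta^2;|\Delta|\le d\big]\to\nu_0,\qquad E_\mu\big[|\Delta|;|\Delta|>\e d\big]\to0
\]
as $d\to\infty$, uniformly in $m\ge0$.
\item[(A3)] $\Gamma_0=1+\sup_{m\ge0,\,d\ge1}\big\{|E_\mu\Delta|+E_\mu[|\Delta|\wedge(\Delta^2/d)]\big\}$ has finite mean.
\item[(A4)] With positive $\P$-probability, $P_\mu(S_0(1)\ge d)>0$ for all $d$. With positive $\P$-probability, $\inf_mP_\mu(S_0(m+d)=S_0(m))>0$ for all $d$.
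\end{enumerate}
\end{asm}

We write $\rho_y,\nu_y,\Gamma_y$ for the same quantities at site $y$. Note that $|\rho_y|,\nu_y\le\Gamma_y$. Set
\begin{equation}\label{par}
\rho=\E\rho_0,\qquad\nu=\E\nu_0,\qquad\theta=\frac{2\rho}{\nu},\qquad\tilde\theta=1-\frac{2(1+\rho)}{\nu},\qquad a=\sqrt{2/\nu}.
\end{equation}
Let $\mathcal L(n;y)$ be the number of visits to $y$ before time $n$. The walk is \emph{recurrent} if it a.s.\ visits every site infinitely often.

\begin{thm}\label{thm:main}
Let Assumption \ref{asm} hold. For $\P$-a.e.\ $\mu$ the following statements are true under $P_\mu$.
\begin{enumerate}
\item[(i)] If $\max\{\theta,\tilde\theta\}<1$, then the walk is recurrent, and
\[
\left(\frac{X_{\fl{nt}}}{a\sqrt n},\ \frac{a\,\mathcal L(\fl{nt};\fl{a\sqrt n\,x})}{\sqrt n}\right)_{t\ge0,\,x\in\R}\Longrightarrow\big(W_t,\ \ell_t^x\big)_{t\ge0,\,x\in\R}
\]
with respect to locally uniform convergence. Here $W$ is a $(\theta,\tilde\theta)$-BMPE and $\ell$ is its jointly continuous occupation density.
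\item[(ii)] If $\theta\ge1$, then $n^{-1/2}\max_{k\le n}X_k\to\infty$ in probability. If $\tilde\theta\ge1$, then $n^{-1/2}\min_{k\le n}X_k\to-\infty$ in probability.
\end{enumerate}
\end{thm}

In particular, a diffusive limit exists if and only if $-1<\rho<\nu/2$. No sign condition, Markov property or rate of convergence is imposed on the stacks, and no mixing is imposed in space.

For quenched cookie environments the parameters have a simple form. For a bounded sequence $(c_j)$, write $\langle c\rangle=\lim_{l\to\infty}l^{-1}\sum_{j=k+1}^{k+l}c_j$ whenever the limit exists uniformly in $k$ and does not depend on $k$.

\begin{thm}\label{thm:cookie}
Let the cookie stacks $(\w_y)_{y\in\Z}$ be stationary and ergodic, and let $D_j=\sum_{i\le j}(2\w_0(i)-1)$. Assume that
\begin{enumerate}
\item[(B1)] $\E\sup_j|D_j|<\infty$;
\item[(B2)] almost surely, $\langle D\rangle$ and $\langle4\w_0(1-\w_0)\rangle$ exist, and the latter is positive;
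\item[(B3)] $\P(\inf_j\w_0(j)>0)>0$ and $\P(\sup_j\w_0(j)<1)>0$.
\end{enumerate}
Put $\delta=\E\langle D\rangle$ and $\sigma^2=\E\langle4\w_0(1-\w_0)\rangle$. Then the quenched laws satisfy Assumption \ref{asm}, with
\[
\theta=\frac12+\frac{2\delta-1}{2\sigma^2},\qquad\tilde\theta=\frac12-\frac{2\delta+1}{2\sigma^2},\qquad a=\frac1\sigma .
\]
Thus the conclusion of Theorem \ref{thm:main}(i) holds for a.e.\ $\w$ if $2|\delta|<1+\sigma^2$, and it fails otherwise. If $2|\delta|>1+\sigma^2$, then $\operatorname{sgn}(\delta)X_n\to\infty$ a.s.
\end{thm}

\begin{rem}
If $\E\sum_j|2\w_0(j)-1|<\infty$, then (B1) and (B2) hold, $\sigma=1$, and $\delta$ is the expected total drift. Under (B3), the quenched limit is therefore a $(\delta,-\delta)$-BMPE when $|\delta|<1$, and the walk is transient when $|\delta|>1$. This contains the non-boundary theorem of \cite{DK12} and the theorem of \cite{Dol11} on $\Z$. To our knowledge, a quenched limit for cookies of both signs is new even for bounded i.i.d.\ stacks. For identical deterministic stacks with convergent drift, the recurrence criterion is due to Letterhos \cite{Let21}.

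Periodic stacks with mean $1/2$ and entries in $(0,1)$ also satisfy (B1)--(B3), and the formulas above reduce to those of \cite{KP16}. For instance, the stack $(0.7,0.3,0.7,\dots)$ has $\delta=0.2$ and $\sigma^2=0.84$, so $\theta=1/7$ and $\tilde\theta=-1/3$.
\end{rem}

\begin{cor}\label{cor:markov}
Let $\w_y(j)=p(R^y_j)$, where the $R^y$ are i.i.d.\ Markov chains on a standard Borel space, with kernel $\mathsf K$ and any initial law, and $p$ takes values in $[\kappa,1-\kappa]$ for some $\kappa>0$. Suppose that $\sum_{i=1}^l\mathsf K^i(r,\cdot)\ge c\pi(\cdot)$ for all $r$, for some $l\geq1$, $c>0$ and probability measure $\pi$. Suppose also that $p$ has mean $1/2$ under the stationary law. Then Theorem \ref{thm:main} applies to the averaged law of the walk.
\end{cor}

Every finite chain with a unique stationary law satisfies the minorization, so this contains the main theorem of \cite{KMP22}. The parameters agree with the ones used there, by the identity $\theta+\tilde\theta=1-2/\nu$ of \cite[Proposition 4.3]{KP17}.

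One might expect that (A2) could be replaced by Donsker's theorem for $S_0$, which describes the stack on the scale seen by the local times. This is false.

\begin{prop}\label{prop:counter}
There is a constant environment with the following properties. Conditions (A1), (A3) and (A4) hold, with $\rho=0$. Condition (A2) holds with $\nu=1$ for each fixed $m$, and $k^{-1/2}(S_0(\fl{kt})-kt)$ converges to a standard Brownian motion. Nevertheless, $n^{-1/2}X_{\fl{n\,\cdot}}$ is not tight in the $J_1$ topology.
\end{prop}

\begin{rem}
In the boundary case $\max\{\theta,\tilde\theta\}=1$ we prove only that the walk is superdiffusive. We do not extend the limit laws with scaling $\sqrt n\log n$ of \cite{DK12,KP16}. Some further hypothesis is needed there, since the walk can be either recurrent or transient when $|\delta|=\sigma=1$ \cite{Let21}.
\end{rem}

\subsection{Overview of ideas and structure of the paper}

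We work with the branching-like processes that describe directed edge local times, as in \cite{Tot96,BS08,KZ08,KP16}. Following the picture of T\'oth and Werner \cite{TW98}, we run them simultaneously from all starting points and obtain a family of coalescing lines. Section \ref{sec:blp} shows that the moment conditions and the ergodic theorem give a diffusion approximation for these lines away from zero.

In an ergodic environment there are no regeneration times or sharp tail asymptotics to describe what happens near zero. Section \ref{sec:prelim} replaces them by two estimates. Both start from a crude lower bound of order $k^{-\gamma}$, with $\gamma<1$, valid at a positive fraction of the sites. Summing over those sites turns it into a macroscopic statement. The first estimate, in the spirit of the capacity bounds of \cite{BPP95}, gives exact absorption and exact coalescence. The second shows that few edges in the range are rarely crossed.

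Section \ref{sec:limit} proves Theorem \ref{thm:main}(i). The principle that a joint Ray--Knight theorem with coalescence determines the limit comes from \cite{KP25,KMMP26}. We give a direct proof in our setting, because Assumption \ref{asm} concerns only lines running to the right. Tightness follows from a bound on the number of distinct lines, as in proofs of convergence to the Brownian web \cite{NRS05}. A Poisson sampling argument shows that the limit depends only on $(\theta,\tilde\theta)$. It can then be identified from one example, the random walk perturbed at its extrema \cite{Dav99}.

Section \ref{sec:super} treats the remaining parameter values. Section \ref{sec:ex} proves Theorem \ref{thm:cookie}, Corollary \ref{cor:markov} and Proposition \ref{prop:counter}.

Throughout, non-integer sites, heights and times are rounded down, and $C,c$ are positive constants that may change from line to line.

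\section{Related branching-like processes}\label{sec:blp}

\subsection{Construction and connection with the walk}

For $x\in\Z$ and $m\ge0$, the \emph{line} from $(x,m)$ is defined by
\[
Z^{x,m}_x=m,\qquad Z^{x,m}_y=S_y\big(Z^{x,m}_{y-1}+\ind{y\le0}\big),\quad y>x.
\]
Lines preserve their order and stay together once they meet. To the right of the origin they are absorbed at $0$. In the notation of \cite{KP16}, they evolve as $\hat U$ on $y\le0$ and as $U$ on $y>0$.

Let $\cE_y(t)$ be the number of steps from $y$ to $y+1$ before time $t$, and let $T_x$ be the hitting time of $x$.

\begin{lem}\label{lem:comb}
For all $t\ge0$ and $x\le y$ we have $\cE_y(t)\le Z_y^{x,\cE_x(t)}$, with equality if $X_t\le x$.
\end{lem}

\begin{proof}
The number of steps from $y$ to $y-1$ before time $t$ is $k=\cE_{y-1}(t)+\ind{y\le0}-\ind{X_t\ge y}$. If $X_t<y$, then either no arrow has been used at $y$ or the last one used was $-1$, so $\cE_y(t)=S_y(k)$. If $X_t\ge y$, we use $\cE_y(t)\le S_y(k+1)$. Induction on $y$ completes the proof.
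\end{proof}

Let $\lambda_{x,m}$ be the time at which the $(m+1)$-st step from $x$ to $x+1$ begins. When this time is finite,
\begin{equation}\label{lambda}
\cE_y(\lambda_{x,m})=Z_y^{x,m},\qquad y\ge x.
\end{equation}
Similarly, $\cE_y(t)\le Z_y^{-k,0}$ for $y\geq-k$ and $t\le T_{-k}$, with equality at $t=T_{-k}$. Counting steps gives
\begin{equation}\label{time}
t=2\sum_y\cE_y(t)-X_t,\qquad\text{and hence}\qquad T_{-k}\le k+2\sum_{y\ge-k}Z_y^{-k,0}.
\end{equation}
Since each stack contains infinitely many arrows of both signs, either all sites are visited infinitely often or none is.

To treat lines and their differences together, let $\cF_y=\sigma(\xi_x:x\le y)$. A \emph{controlled process} is a sequence of non-negative integers satisfying
\[
G_y=G_{y-1}+\iota+\Delta_y(m_y,G_{y-1}+\iota),
\]
where $\iota\in\{0,1\}$ is fixed and $m_y\ge0$ is $\cF_{y-1}$-measurable. We say that it has
\begin{itemize}
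\item type $\hat U$ if $\iota=1$ and $m_y\equiv0$;
\item type $U$ if $\iota=0$ and $m_y\equiv0$;
\item type $\mathrm{gap}(L)$ if $\iota=0$ and $m_y\ge L$ for all $y$.
\end{itemize}
The difference of two lines $Z\le Z'$ is a controlled process with $\iota=0$ and $m_y=Z_{y-1}+\ind{y\le0}$. When $\iota=0$, the state $0$ is absorbing. In all cases
\begin{equation}\label{drift}
\big|E_\mu[G_y-G_{y-1}\mid\cF_{y-1}]\big|\le\Gamma_y.
\end{equation}
We also put
\[
\e_y(L)=\sup_{m\ge L}\big|E_\mu[S_y(m)-m]-\rho_y\big|\le2\Gamma_y .
\]
By (A1) and (A3), $\E\,\e_0(L)\to0$ as $L\to\infty$.

\subsection{Diffusion approximation}

We use the ergodic theorem in the following form. If $f_y$ is an integrable function of the environment shifted by $y$, then a.s.
\[
N^{-1}\sum_{uN<y\le vN}f_y\to(v-u)\E f_0\qquad\text{locally uniformly in }u\le v.
\]
In particular, $\max_{|y|\le KN}|f_y|=o(N)$. If $f_0^N\to0$ a.s.\ and $\sup_N|f_0^N|$ is integrable, then $N^{-1}\sum_{|y|\le KN}f_y^N\to0$ a.s., as one sees by applying the above to $\sup_{N\ge N_0}|f_y^N|$.

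\begin{lem}\label{lem:step}
For $K\ge1$ and $\e\in(0,1]$, let
\[
e_y^N=\sup_{m\ge0,\ d\le KN}\Big\{E_\mu\big[|\Delta|;|\Delta|>\e N\big]+N^{-1}\big|E_\mu[\Delta^2;|\Delta|\le N]-\nu_yd\big|\Big\},\qquad\Delta=\Delta_y(m,d).
\]
Then $e_y^N\le C(K,\e)\Gamma_y$ and $e_y^N\to0$ a.s. Consequently $N^{-1}\sum_{|y|\le KN}e_y^N\to0$ a.s.
\end{lem}

\begin{proof}
The bound follows from the identity
\begin{equation}\label{ident}
\Delta^2=(d\vee|\Delta|)\,\big(|\Delta|\wedge(\Delta^2/d)\big).
\end{equation}
Put $d_0=\fl{\e N/2}$. For $d_0\le d\le KN$, the first term in $e_y^N$ tends to zero uniformly by (A2). For $d<d_0$, monotonicity of $S_y$ gives $-d\le\Delta_y(m,d)\le\Delta_y(m,d_0)+d_0$. So on $\{|\Delta_y(m,d)|>\e N\}$ we have $\Delta_y(m,d_0)>d_0$ and $|\Delta_y(m,d)|\le2\Delta_y(m,d_0)$, and (A2) applies again.

Since this holds for every $\e$, the truncation level $N$ in the second term may be replaced by any level in $[\e'N,KN]$, for fixed $\e'\in(0,1)$, at a cost $o(1)$. For $d\ge\e'N$ choose the level $d$ and use (A2). For $d<\e'N$ choose the level $\e'N$; by \eqref{ident} the result is at most $\e'\Gamma_y$. Now let $\e'\to0$.
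\end{proof}

A sequence of processes is called $C$-tight if it is $J_1$-tight and all its limit points are continuous.

\begin{lem}\label{lem:da}
For a.e.\ $\mu$ the following holds. Let $u<v$, and let $G^N$ be controlled processes started at site $uN$ from values $h_N$, where $h_N/N\to h$. Then $(G^N_{sN}/N)_{s\in[u,v]}$ is $C$-tight, and every limit point has the form
\[
g(s)=h+\int_u^s\beta(r)\,dr+M(s),\qquad\langle M\rangle_s=\nu\int_u^sg(r)\,dr .
\]
Here $\int\beta$ is the limit of the rescaled compensators and $M$ is a continuous local martingale. For finitely many such sequences, the limits $M$ are local martingales in a common filtration. Moreover, for a.e.\ $s$:
\begin{enumerate}
\item[(a)] $\beta(s)=0$ if $g(s)=0$;
\item[(b)] $\beta(s)=\iota+\rho$ if $g(s)>0$ and the type is $U$ or $\hat U$;
\item[(c)] $|\beta(s)|\le2\E\,\e_0(L)$ if the type is $\mathrm{gap}(L)$.
\end{enumerate}
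\end{lem}

\begin{proof}
By \eqref{drift}, $G_y^N+\sum_{y<x\le vN}\Gamma_x$ is a non-negative supermartingale. So $G^N$ reaches $KN-1$ with probability at most $C/K$, and we may stop it at that time. By \eqref{drift} and the ergodic theorem, the rescaled compensators are $C$-tight, with Lipschitz limits.

Let $\Delta_y=\Delta_y(m_y,G^N_{y-1}+\iota)$ and $\bar\Delta_y=\Delta_y\ind{|\Delta_y|\le N}$, and set
\[
M^N(s)=N^{-1}\sum_{uN<y\le sN}\big(\bar\Delta_y-E_\mu[\bar\Delta_y\mid\cF_{y-1}]\big).
\]
By Lemma \ref{lem:step}, $M^N$ differs from the martingale part of $G^N/N$ by a process that tends to zero uniformly in $L^1$. Its jumps are bounded by $2$, and the largest one tends to zero in probability. Also $|E_\mu[\bar\Delta_y\mid\cF_{y-1}]|\le C\Gamma_y$ and $N^{-2}\sum_{uN<y\le vN}\Gamma_y^2\to0$. Hence, uniformly in $s$,
\[
\langle M^N\rangle_s=N^{-1}\sum_{uN<y\le sN}\nu_y\,\frac{G^N_{y-1}}N+o(1).
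\]
These brackets are $C$-tight, so $M^N$ is $C$-tight \cite[Theorem VI.4.13]{JS03}. Since the measures $N^{-1}\sum\nu_y\delta_{y/N}$ converge to $\nu\,ds$, the brackets converge to $\nu\int g$ along any convergent subsequence. Limits of local martingales with uniformly bounded jumps are local martingales in the joint filtration of the limit \cite[Section IX.1]{JS03}. Applied to $M^N$ and $(M^N)^2-\langle M^N\rangle$, this gives the stated form of $g$.

For (b), realize the convergence almost surely. On a compact interval where $g>0$, eventually $G^N\ge L$, so the drift at $y$ is within $\e_y(L)$ of $\iota+\rho_y$. Average over $y$ and let $L\to\infty$. For (c), note that $|E_\mu\Delta_y(m,d)|\le2\e_y(L)$ when $m\ge L$.

For (a), let $\Lambda^x$ be the semimartingale local time of $g$. The occupation formula gives $\int_0^\infty x^{-1}\Lambda_v^x\,dx\le\nu(v-u)$, so $\Lambda^0\equiv0$ by right-continuity in $x$. Since $g\ge0$, we have $\Lambda^0_s=2\int_u^s\ind{g(r)=0}\beta(r)\,dr$ \cite[Theorem VI.1.7]{RY99}.
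\end{proof}

For $0<b<\nu/2$, let $Y^b$ solve $dY=b\,ds+\sqrt{\nu Y}\,dB$ with $Y(0)=1$. It is a multiple of a squared Bessel process of dimension $4b/\nu$. There is $c>0$ such that for all $A\ge2$,
\begin{align}
P\big(Y^b(1-1/A)<1/A\big)&\ge cA^{-2b/\nu},\label{bes1}\\
P\big(Y^b>0\text{ on }[0,A-1],\ Y^b(A-1)>A\big)&\ge cA^{-(1-2b/\nu)}.\label{bes2}
\end{align}
Indeed, $2Y^b(s)/(\nu s)$ has a Gamma law whose shape is $2b/\nu$ plus a Poisson variable of mean $2/(\nu s)$, which gives \eqref{bes1}. The Doob transform by the harmonic function $y^{1-2b/\nu}$ changes the drift to $\nu-b$. So the probability in \eqref{bes2} equals $E[Y^{-(1-2b/\nu)};Y>A]$, with $Y$ the transformed process at time $A-1$, and the same Gamma law gives \eqref{bes2}.

We also use the comparison theorem \cite[Theorem VI.1.1]{IW89}. A process $g$ as in Lemma \ref{lem:da} with $h\le1$ and $\beta\le b$ can be coupled to stay below $Y^b$. If instead $h\ge1$ and $\beta\ge b$, it can be coupled to stay above $Y^b$.

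\section{Preliminaries}\label{sec:prelim}

Fix $L_*$ such that $2\E\,\e_0(L_*)<\nu/2$. Below we take infima of probabilities over controls on finite intervals. These are measurable functions of $\mu$, since they can be computed by backward recursion.

\subsection{Absorption}

\begin{lem}\label{lem:abs}
Let $\mathcal G$ be the class of processes of type $\mathrm{gap}(L_*)$ or, provided $\rho<\nu/2$, the class of processes of type $U$. For a.e.\ $\mu$ and all $K,\kappa>0$,
\[
\lim_{\eta\to0}\limsup_{N\to\infty}\ \sup P_\mu(G_{y+\kappa N}>0)=0,
\]
where the supremum is over $G\in\mathcal G$ started at a site $|y|\le KN$ from a value at most $\eta N$.
\end{lem}

\begin{proof}
\emph{Step 1: Good sites.} By Lemma \ref{lem:da}, there is $b\in(0,\nu/2)$ such that $\beta\le b$ for all limit points of processes in $\mathcal G$. Fix $\gamma\in(2b/\nu,1)$ and an integer $A\geq2$ so large that the right side of \eqref{bes1} exceeds $A^{-\gamma}$. Call a site $z$ \emph{good} if it has the following two properties.
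\begin{enumerate}
\item[(G1)] For all $k\ge k_0$, every $G\in\mathcal G$ started at $z-k$ from a value at most $k$ satisfies
\[
P_\mu\big(G_{z-\fl{k/A}}\le\fl{k/A}\big)\ge A^{-\gamma}.
\]
\item[(G2)] Every $G\in\mathcal G$ started in $[z-k_0,z]$ from a value at most $k_0$ satisfies $P_\mu(G_{z+k_1}=0)\ge1/k_1$.
\end{enumerate}
For a.e.\ $\mu$, property (G1) holds at $z=0$ for all large $k_0$. Otherwise Lemma \ref{lem:da} and the comparison theorem, applied along a sequence of violations, would contradict \eqref{bes1}.

For each $k_0$ and a.e.\ $\mu$, property (G2) holds at $z=0$ for all large $k_1$. Indeed, some site $y>0$ has the second property in (A4), and $E_\mu G_{y-1}$ is bounded uniformly over $\mathcal G$ by \eqref{drift}.

We may therefore fix deterministic $k_0\ge A$ and $k_1$ such that $\P(0\text{ is good})\ge1/2$.

\emph{Step 2: Absorption with positive probability.} We claim that there is a deterministic $c>0$ such that, for a.e.\ $\mu$, every $K$ and all large $k$,
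\begin{equation}\label{posprob}
P_\mu(G_{y+3k}=0)\ge c\qquad\text{for all $G\in\mathcal G$ started at $|y|\le Kk$ from a value at most $k$.}
\end{equation}
We may assume $G_y>0$. Let $\tau$ be the site at which $G$ is absorbed. For large $k$, the interval $[y+k,y+2k]$ contains at least $k/4$ good sites. Let $z$ be one of them. Put $r_j=\fl{(z-y)/A^j}$, let $J$ be the first index with $r_J<k_0$, and note that $r_J\ge1$. Set
\[
q_j=P_\mu\big(\tau>z-r_j,\ G_{z-r_j}\le r_j\big),\qquad\text{so that }q_0=1.
\]
Conditioning on $\cF_{z-r_j}$ and using (G1) and (G2), we get
\[
A^{-\gamma}q_j\le q_{j+1}+P_\mu(z-r_j<\tau\le z-r_{j+1})\quad(j<J),\qquad q_J\le k_1P_\mu(z-r_J<\tau\le z+k_1).
\]
Iterating,
\[
1\le\sum_{j<J}A^{(j+1)\gamma}P_\mu(z-r_j<\tau\le z-r_{j+1})+k_1A^{J\gamma}P_\mu(z-r_J<\tau\le z+k_1).
\]
We have $A^j\le2k/r_j$ for $j\le J$. On the $j$-th event in the sum, $1+|z-\tau|\le r_j$. On the last event, $|z-\tau|\le k_0+k_1$. Therefore
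\[
1\le C\,E_\mu\Big[\Big(\frac k{1+|z-\tau|}\Big)^\gamma;\ \tau\le y+3k\Big].
\]
Sum over the good $z\in[y+k,y+2k]$. Since $\gamma<1$, the sum of $(1+|z-\tau|)^{-\gamma}$ is at most $Ck^{1-\gamma}$ for every value of $\tau$. We obtain $k/4\le CkP_\mu(\tau\le y+3k)$, which is \eqref{posprob}.

\emph{Step 3: Iteration.} Fix integers $R\ge4$ and $I\geq1$. Put $n_i=R^i\lceil\eta N\rceil$, $y_0=y$ and $y_i=y_{i-1}+3n_i$, so that $y_i-y\le4n_i$. By \eqref{drift} and the ergodic theorem, for large $N$ we have $E_\mu G_{y_i}\le Cn_i$ for $i\le I$, with $C=1+5\E\Gamma_0$. Markov's inequality and \eqref{posprob} give
\[
P_\mu(G_{y_i}>0)\le(1-c)P_\mu(G_{y_{i-1}}>0)+C/R.
\]
Thus $P_\mu(G_{y_I}>0)\le(1-c)^I+C/(cR)$. Choose $I$ and $R$ large, and then $\eta<\kappa/(5R^I)$.
\end{proof}

\subsection{Control of rarely crossed edges}

\begin{lem}\label{lem:rare}
Let $\rho>-1$. For a.e.\ $\mu$, all $u<v$ and all $L$, processes $G$ of type $\hat U$ started at site $uN$ satisfy, uniformly in their initial value,
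\begin{gather}
N^{-1}\sum_{uN\le z\le vN}P_\mu(G_z\le L)\to0,\label{rare}\\
N^{-1}\sum_{uN<z\le vN}E_\mu\big|E_\mu[G_z-G_{z-1}\mid\cF_{z-1}]-1-\rho_z\big|\to0.\label{truedrift}
\end{gather}
\end{lem}

\begin{proof}
Fix $0<b<\min\{1+\rho,\nu/2\}$ and $\gamma\in(1-2b/\nu,1)$. Choose an integer $A\geq2$ such that the right side of \eqref{bes2} exceeds $A^{-\gamma}$. Apply Lemma \ref{lem:da}(b), comparison up to the first zero, and monotonicity in the initial value. For a.e.\ $\mu$ and all large $k$, a process of type $\hat U$ started at site $k$ from a value at least $k$ then satisfies
\begin{equation}\label{grow}
P_\mu\big(G>L\text{ on }[k,Ak],\ G_{Ak}\ge Ak\big)\ge A^{-\gamma}.
\end{equation}
Some site $y>0$ has the first property in (A4), and $S_x(m)\to\infty$ as $m\to\infty$ for every $x$. Hence the process started at site $0$ from $0$ is unbounded, as a random variable, at every site $k\ge y$. In particular it is at least $k$ at site $k$ with positive probability.

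Combine this with \eqref{grow} at $k=A^{j_0},A^{j_0+1},\dots$. Given $\e>0$, we can find deterministic $j_0$ and $c>0$ such that, with $\P$-probability at least $1-\e$, the site $z=0$ has the following property. For all $j\ge j_0$, the process started at $z$ from $0$, and hence from any value, stays above $L$ on $[z+A^{j_0},z+A^j]$ with probability at least $cA^{-j\gamma}$. Call the sites with this property good.

Fix $j$, and let
\[
\Omega_z=\{G_z\le L\}\cap\{G>L\text{ on }[z+A^{j_0},z+A^j]\}.
\]
For good $z$, we have $P_\mu(\Omega_z)\ge cA^{-j\gamma}P_\mu(G_z\le L)$. On the other hand, among any $A^j$ consecutive sites at most $A^{j_0}$ of the events $\Omega_z$ can occur. So the upper limit of the left side of \eqref{rare} is at most
\[
(v-u)\big(\e+c^{-1}A^{j_0}A^{-j(1-\gamma)}\big).
\]
Letting $j\to\infty$ and then $\e\to0$ proves \eqref{rare}.

For any $R>0$, the summand in \eqref{truedrift} is at most $\e_z(L)+2RP_\mu(G_{z-1}\le L)+2\Gamma_z\ind{\Gamma_z>R}$. Let $N\to\infty$, and then $L,R\to\infty$.
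\end{proof}

\subsection{Joint convergence and coalescence of lines}\label{sec:joint}

From here to the end of Section \ref{sec:limit} we assume $\max\{\theta,\tilde\theta\}<1$, and we allow slightly more general environments. The sequences $(\mu_y)_{y>0}$ and $(\mu_y)_{y\le0}$ may be taken from two different environments satisfying Assumption \ref{asm} with the same $\nu$. Then $\theta$ is computed from the first and $\tilde\theta$ from the second. The preceding lemmas apply on each half-line, with a common $L_*$. We fix $\mu$ in the resulting set of full measure.

Put $H=\nu N/2$. For $p=(x,h)\in\R\times[0,\infty)$, let $\zeta_p^N(s)=Z_{sN}^{xN,hH}/H$ for $s\ge x$.

\begin{prop}\label{prop:rk}
Any finite family of the processes $\zeta_p^N$ converges jointly in law, locally uniformly, to continuous processes $\zeta_p$. Their joint law depends only on $(\theta,\tilde\theta)$. They satisfy $\zeta_p(x)=h$ and
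\[
d\zeta_p=\big((1-\tilde\theta)\ind{s<0}+\theta\ind{s\ge0,\ \zeta_p>0}\big)ds+dM_p,\qquad d\langle M_p,M_q\rangle=2(\zeta_p\wedge\zeta_q)\,ds,
\]
and they are absorbed at zero on $[0,\infty)$.
\end{prop}

\begin{proof}
By the Markov property in the space variable, it suffices to treat lines that start at a common site from convergent rescaled heights, on an interval contained in one half-line. Apply Lemma \ref{lem:da} to the lines and to their differences. After the change of height unit, this gives $d\langle M_p\rangle=2\zeta_p\,ds$ and $d\langle M_p-M_q\rangle=2|\zeta_p-\zeta_q|\,ds$. Polarization gives the cross brackets.

On the negative half-line, the drift is $2(1+\rho)/\nu=1-\tilde\theta$ by \eqref{truedrift}. On the positive half-line, it is given by Lemma \ref{lem:da}(a),(b). Absorption follows from Lemma \ref{lem:abs}, applied at the first non-negative site where the line is below $\eta N$.

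It remains to check uniqueness in law. List the lines in increasing order. The lowest line and the successive differences have orthogonal martingale parts. So, on an extended probability space, they solve equations $dg_i=\beta_i\,ds+\sqrt{2g_i}\,dB_i$ with independent Brownian motions $B_i$. On the negative half-line, $\beta_1=1-\tilde\theta$ and the other drifts vanish. On the positive half-line, the first non-zero $g_i$ has drift $\theta$ until it is absorbed, and the other drifts vanish. The Yamada--Watanabe theorem, applied between successive absorption times, gives pathwise uniqueness.
\end{proof}

\begin{lem}\label{lem:coal}
Let $w<w'$ be non-zero numbers of the same sign. Then
\[
\lim_{\eta\to0}\limsup_{N\to\infty}\ \sup_{m\ge0,\ d\le\eta N}P_\mu\big(Z^{wN,m}_{w'N}\ne Z^{wN,m+d}_{w'N}\big)=0.
\]
\end{lem}

\begin{proof}
While the lower line $Z$ stays above $L_*$, the difference of the two lines agrees with a process of type $\mathrm{gap}(L_*)$, namely the one with $m_y=(Z_{y-1}+\ind{y\le0})\vee L_*$. By Lemma \ref{lem:abs}, it is enough to find an interval $[w_1N,w_2N]\subset[wN,w'N]$, not depending on $\eta$, such that with high probability $Z>L_*$ on the interval and the difference is small at its left end. Fix $\e>0$.

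Suppose $w>0$. By Lemma \ref{lem:abs}, choose $\eta_1$ so that the line from $(wN,2\eta_1N)$ vanishes at $w'N$ with probability at least $1-\e$ for large $N$. This settles the case $m\le\eta_1N$. For larger $m$, take $w_1=w$. By Proposition \ref{prop:rk}, choose $w_2>w$ so that the line from $(wN,\eta_1N)$ stays above $L_*$ on $[w_1N,w_2N]$ with probability at least $1-\e$.

Suppose $w<0$, and take $w_1=(w+w')/2$. Since $\zeta_{(w,0)}(w_1)>0$ a.s., we can choose $w_2>w_1$ so that the line from $(wN,0)$ stays above $L_*$ on $[w_1N,w_2N]$ with probability at least $1-\e$. By \eqref{truedrift}, the expected difference of the two lines at $w_1N$ is at most $\eta N+o(N)$, uniformly in $m$.
\end{proof}

\begin{lem}\label{lem:count}
Let $x<w$ be non-zero numbers of the same sign, and let $K>0$. The cardinalities of the sets $\mathcal H_N=\{Z^{xN,m}_{wN}:0\le m\le KN\}$ are tight.
\end{lem}

\begin{proof}
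Fix $\e>0$. By Lemma \ref{lem:coal}, choose $\eta>0$ so that, for large $N$, all lines from $(xN,m)$ with $m\le\eta N$ agree at $wN$ with probability at least $1-\e$. Then choose $x_1\in(x,w)$ so that the line from $(xN,\eta N)$ stays above $L_*$ on $[xN,x_1N]$ with probability at least $1-\e$.

By Lemma \ref{lem:abs}, there are deterministic $k_0$ and $\eta_0>0$ such that sites $z$ with the following property have positive density. For all $k\ge k_0$, every process of type $\mathrm{gap}(L_*)$ started at $z+k$ from a value at most $\eta_0k$ is absorbed by $z+2k$ with probability at least $3/4$. Choose such a site $z$ in $[xN,(x+x_1)N/2]$. Let $J$ be the largest integer with $z+2^J\le x_1N$, so that $2^J\ge cN$.

For $j\le J$, let $\mathcal N_j$ be the number of $m$ with $\fl{\eta N}\le m<\fl{KN}$ such that $Z^{xN,m}>L_*$ on $[xN,z+2^j]$ and $Z^{xN,m+1}\ne Z^{xN,m}$ at $z+2^j$. The corresponding differences at $z+2^j$ add up to at most $Z^{xN,KN}_{z+2^j}$, whose mean is at most $CN$. So the expected number of those exceeding $\eta_02^j$ is at most $CN2^{-j}$. If $2^j\ge k_0$, each of the others contributes to $\mathcal N_{j+1}$ with conditional probability at most $1/4$. Hence
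\[
E_\mu\mathcal N_{j+1}\le\tfrac14E_\mu\mathcal N_j+CN2^{-j},\qquad 2^j\ge k_0,\ j<J.
\]
Since $\mathcal N_j\le KN$ for all $j$, induction gives $E_\mu\mathcal N_j\le C'N2^{-j}$. Thus $E_\mu\mathcal N_J$ is bounded. Outside an event of probability $2\e$, we have $|\mathcal H_N|\le\mathcal N_J+1$.
\end{proof}

\section{Functional limit laws: the diffusive regime}\label{sec:limit}

We now prove Theorem \ref{thm:main}(i), in the setting of Section \ref{sec:joint}. Put
\[
n=NH=\nu N^2/2,\qquad X^N(t)=X_{nt}/N.
\]
It suffices to let $N\to\infty$ through the integers, since the limit is continuous and the ratio of consecutive values of $n$ tends to one.

\medskip
\textbf{Step 1: Recurrence and a priori bounds.}

\begin{lem}\label{lem:box}
The walk is recurrent, and for every $T>0$,
\[
\lim_{K\to\infty}\limsup_{N\to\infty}P_\mu\Big(\max_{t\le Tn}|X_t|>KN\ \text{ or }\ \max_y\cE_y(Tn)>KN\Big)=0.
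\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:abs}, every line is a.s.\ absorbed. So $T_{-k}<\infty$ for all $k$, by \eqref{time}. Moreover, $\cE_0(T_{-N})=Z_0^{-N,0}$ tends to infinity in probability, by Proposition \ref{prop:rk}. This proves recurrence.

Next, $T_{-AN}\ge\sum_{-AN\le y\le0}Z_y^{-AN,0}$. After division by $n$, the right side converges in law to $A^2\int_{-1}^0\zeta_{(-1,0)}(s)\,ds$, by scaling. So $T_{-AN}>Tn$ with high probability when $A$ is large. On that event, $\cE_y(Tn)\le Z_y^{-AN,0}$ for all $y\geq-AN$. By Lemma \ref{lem:abs} and Proposition \ref{prop:rk}, the absorption site and the maximum of this line are $O(N)$ in probability.
\end{proof}

\textbf{Step 2: Tightness.}

\begin{lem}\label{lem:tight}
The sequence $X^N$ is $C$-tight.
\end{lem}

\begin{proof}
Fix $T$, and choose $K$ from Lemma \ref{lem:box}. We work on the event that both bounds in that lemma hold. A displacement of $6\e N$ within $[-KN,KN]$ crosses, with a step to spare, one of finitely many intervals $[i\e N,(i+1)\e N]$ that do not contain $0$. So it suffices to prove the following for non-zero $x<x'$ of the same sign. If $\kappa$ is small and $N$ is large, then with probability close to one,
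\begin{equation}\label{slow}
|t-t'|\ge\kappa N^2\qquad\text{whenever }t,t'\le Tn,\quad X_t=\fl{xN},\quad X_{t'}=\fl{x'N}+1.
\end{equation}

Let $w=(x+x')/2$ and $d=\fl{\eta N}$. The set $\mathcal H_N$ of Lemma \ref{lem:count} is independent of the stacks to the right of $wN$. By Lemmas \ref{lem:coal} and \ref{lem:count}, if $\eta$ is small then with probability close to one,
\begin{equation}\label{merge}
Z^{wN,(m-d)^+}_{x'N}=Z^{wN,m+d}_{x'N}\qquad\text{for all }m\in\mathcal H_N.
\end{equation}
If $w<0$, we may also assume that $\min\mathcal H_N=Z^{xN,0}_{wN}\ge d$.

Take $t,t'$ as in \eqref{slow}, and put $m=\cE_{wN}(t)$ and $m'=\cE_{wN}(t')$. By Lemma \ref{lem:comb}, $m\in\mathcal H_N$ and $\cE_{x'N}(t)=Z^{wN,m}_{x'N}$. We claim that $|m-m'|\ge d$.

If $t<t'$, then
\[
Z^{wN,m}_{x'N}=\cE_{x'N}(t)<\cE_{x'N}(t')\le Z^{wN,m'}_{x'N},
\]
so $m'>m+d$ by \eqref{merge}. If $t'<t$ and $m'\ge1$, then the walk steps from $\fl{x'N}$ to $\fl{x'N}+1$ between times $\lambda_{wN,m'-1}$ and $t'$. By \eqref{lambda},
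\[
Z^{wN,m'-1}_{x'N}<\cE_{x'N}(t')\le Z^{wN,m}_{x'N},
\]
so $m'\le m-d$ by \eqref{merge}. Finally, if $t'<t$ and $m'=0$, then necessarily $w<0$, and $m\ge d$. This proves the claim.

Put $d'=\fl{d/2}$. By the claim, the time interval between $t$ and $t'$ contains both $\lambda_{wN,id'}$ and $\lambda_{wN,(i+1)d'}$ for some $i\le3K/\eta$. By \eqref{lambda}, its length is at least
\[
\sum_{y\ge wN}\big(Z_y^{wN,(i+1)d'}-Z_y^{wN,id'}\big).
\]
There are finitely many values of $i$. For each of them the two limiting lines are continuous and start from different heights. So for small $\kappa$, all these sums exceed $\kappa N^2$ with probability close to one.
\end{proof}

\textbf{Step 3: The limit depends only on the parameters.}

\begin{lem}\label{lem:univ}
All subsequential limits of $X^N$, for all environments considered in Section \ref{sec:joint} with given $(\theta,\tilde\theta)$, have the same law.
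\end{lem}

\begin{proof}
Divide the half-plane $\R\times[0,\infty)$ into the cells
\[
[y/N,(y+1)/N)\times[m/H,(m+1)/H),\qquad y\in\Z,\ m\ge0,
\]
each of area $1/n$. By recurrence, the times $\lambda_{y,m}$ put the cells in bijection with the right steps of the walk, and so rank them. Let $\Pi$ be an independent Poisson process of intensity $2r$ on the half-plane. List its points by the rank of their cells, breaking ties arbitrarily, and let $x_1^N,x_2^N,\dots$ be their first coordinates. We compute the limit of $(x_i^N)_{i\le k}$ in two ways.

Given the walk, the numbers of points in successive cells are independent Poisson variables with mean $2r/n$. So we may assume that the $i$-th point lies in the cell of rank $\lceil nt_i/2\rceil$, where $t_1<t_2<\cdots$ is a Poisson process of rate $r$ independent of the walk. By \eqref{time} and Lemma \ref{lem:box}, the corresponding right step occurs at time $nt_i+O(N)$, in probability. Therefore, if $X^N\Rightarrow\mathcal X$ along a subsequence, then
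\begin{equation}\label{sample}
(x_i^N)_{i\le k}\Longrightarrow(\mathcal X(t_i))_{i\le k}.
\end{equation}
Lemma \ref{lem:box} also shows that, when $K$ is large, the first $k$ points lie in $Q_K=[-K,K]\times[0,K]$ with probability close to one, uniformly in large $N$.

Now take points $p=(x,h)$ and $q=(x',h')$ with $x<x'$. For large $N$, \eqref{lambda} shows that $q$ precedes $p$ if and only if
\[
Z^{xN,hH}_{x'N}>\fl{h'H}.
\]
For given $p$ and $x'$, we have $P(\zeta_p(x')=h')=0$ for all but countably many $h'$. By Proposition \ref{prop:rk}, for almost every realization of the finite set $\Pi\cap Q_K$, its random ordering converges in law. The limit depends only on that set and on $(\theta,\tilde\theta)$.

Letting $K\to\infty$ and comparing with \eqref{sample}, we see that the law of $(\mathcal X(t_i))_{i\le k}$ depends only on $(\theta,\tilde\theta)$, $r$ and $k$. Finally, $t_{\lceil rt\rceil}\to t$ in probability as $r\to\infty$, and $\mathcal X$ is continuous. So these laws determine the finite dimensional distributions of $\mathcal X$.
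\end{proof}

\textbf{Step 4: Identification of the limit.}
By Lemma \ref{lem:univ}, it suffices to find the limit in one environment with the given parameters. We use a version of the walk perturbed at its extrema \cite{Dav99}.

At sites $y>0$, let each arrow be $+1$ with probability $1/(2-\theta)$ until the first $+1$ appears, and let all later arrows be fair. At sites $y\le0$, let each arrow be $-1$ with probability $1/(2-\tilde\theta)$ until the first $-1$ appears, and let all later arrows be fair. Apart from an initial stretch with exponential tails, the increments of $S_y$ are independent geometric variables with mean $1$ and variance $2$. So Assumption \ref{asm} holds on each half-line, with $\nu=2$.

For $y>0$, the number of $-1$'s before the first $+1$ has mean $1-\theta$, so $\rho=\theta$. For $y\le0$, the variable $S_y(1)$ has mean $1-\tilde\theta$, so $\rho=-\tilde\theta$. Hence \eqref{par} returns the required parameters.

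Put $\overline X_t=1\vee\max_{s\le t}X_s$ and $\underline X_t=\min_{s\le t}X_s$. A biased arrow is used exactly when $X_t\in\{\overline X_t,\underline X_t\}$. Since
\[
\frac1{2-\theta}(1-\theta)-\frac{1-\theta}{2-\theta}=0,
\]
and likewise for $\tilde\theta$, the process $B_t=X_t-\theta\overline X_t-\tilde\theta\underline X_t$ is a martingale with bounded increments. Their conditional variance is $1$ except when a biased arrow is used. Each site carries a geometric number of biased arrows, so by Lemma \ref{lem:box} only $O(N)$ of them are used by time $TN^2$, in probability.

The martingale central limit theorem now shows that $B_{N^2t}/N$ converges to a Brownian motion. Jointly with any subsequential limit $\mathcal X$ of $X^N$, it is a Brownian motion in the common filtration, and the pair satisfies \eqref{bmpe} with $(\alpha,\beta)=(\theta,\tilde\theta)$. So $\mathcal X$ is a $(\theta,\tilde\theta)$-BMPE. This proves that $X^N\Rightarrow W$ in every environment under consideration.

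\medskip
\textbf{Step 5: Local times.}
If $\cE_x(t)=m$, then Lemma \ref{lem:comb} and \eqref{lambda} give
\begin{equation}\label{sandwich}
Z_y^{x,m-1}\le\cE_y(t)\le Z_y^{x,m},\qquad y\ge x,
\end{equation}
where the left side is read as $0$ if $m=0$.

Fix $K$ and $\e$, and consider the points $p=(x,h)$ of $\kappa\Z\times\e\Z$ in $Q_K$. By the Burkholder--Davis--Gundy inequality, $\zeta_p$ moves by $\e$ or more on $[x,x+\kappa]$ with probability at most $C(K,\e)\kappa^2$. There are $O(1/\kappa)$ such points. Now take $K$ large and then $\kappa$ small, and use Proposition \ref{prop:rk}, Lemma \ref{lem:box} and \eqref{sandwich}. With probability close to one, for all $t\le Tn$, the function $y\mapsto\cE_y(t)/H$ oscillates by at most $4\e$ on each interval $[i\kappa N,(i+1)\kappa N]$.

The increments $\cE_y(t+sn)-\cE_y(t)$ are non-negative and add up to at most $sn+1$. On the same event, each of them is therefore at most $(8\e+s/\kappa+o(1))H$ as long as $t+sn\le Tn$.

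Since $\mathcal L(t;y)=\cE_y(t)+\cE_{y-1}(t)+O(1)$, the fields $\mathcal L(nt;xN)/H$ are tight for locally uniform convergence, with continuous limits. For continuous $f$ with compact support,
\[
\int f(x)\frac{\mathcal L(nt;xN)}H\,dx=\int_0^tf(X^N(s))\,ds+o(1).
\]
So in every joint limit the field is the continuous occupation density of $W$. As $N=a\sqrt n$ and $H=\sqrt n/a$, this completes the proof of Theorem \ref{thm:main}(i). \qed

\section{Outside the diffusive regime}\label{sec:super}

We return to a single stationary environment.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Suppose first that $\theta\ge1$, that is, $\rho\ge\nu/2$. We show that $T_{AN}/N^2\to0$ in probability for every $A>0$.

A squared Bessel process of dimension at least $2$ never hits zero. So by Lemma \ref{lem:da}(b), for $0\le x<A$ and $\eta>0$, we have $Z^{xN,\eta N}_{AN}>0$ with probability tending to one. On this event $\lambda_{xN,\eta N}>T_{AN}$ or $\lambda_{xN,\eta N}=\infty$, by \eqref{lambda}.

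For $x<0$, Lemmas \ref{lem:da} and \ref{lem:rare} show that $Z_0^{xN,0}/N$ has a strictly positive limit in law. Hence $Z^{xN,0}_{AN}>0$ with probability tending to one. On this event $T_{AN}<T_{xN}$. (If $T_{xN}=\infty$, then $T_{AN}<\infty$ because the walk is unbounded.)

Therefore $\cE_{xN}(T_{AN})/N\to0$ in probability for every $x<A$. With probability tending to one, this profile vanishes to the left of $-N$ and lies below the line from $(-N,0)$. The maximum of that line on $[-N,AN]$ is $O(N)$ in probability. Bounded convergence gives $N^{-2}\sum_y\cE_y(T_{AN})\to0$ in probability, and \eqref{time} proves the claim.

Suppose now that $\tilde\theta\ge1$, that is, $\rho\le-1$. Fix $\e\in(0,1)$, and insert at the start of each stack an independent Poisson number of $+1$'s with mean $\e-1-\rho$. This can only raise the lines. The new environment satisfies Assumption \ref{asm}, with the same $\nu$ and with drift parameter $\e-1\in(-1,0)$.

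By Proposition \ref{prop:rk}, the new line from $(-AN,0)$, divided by $N$, converges to a process with mean at most $\e A$ at every point. Since $\e$ is arbitrary, the original line satisfies
\[
Z_0^{-AN,0}=o(N),\qquad\sum_{-AN\le y\le N}Z_y^{-AN,0}=o(N^2)
\]
in probability. By Lemma \ref{lem:abs}, it is absorbed by site $N$ with probability tending to one. So $T_{-AN}/N^2\to0$ in probability, by \eqref{time}.
\end{proof}

The next proof uses the monotone scheme of Loynes \cite{Loy62}.

\begin{prop}\label{prop:trans}
Let Assumption \ref{asm} hold. If $\tilde\theta>1$, then $X_n\to-\infty$ a.s.
\end{prop}

\begin{proof}
Work under the averaged measure, for which the stacks are stationary and ergodic. The variables $V_k=Z_0^{-k,0}$ are integrable and increase to a limit $V_\infty$. We have $V_{k+1}=S_0(V_k'+1)$, where $V_k'=Z_{-1}^{-k-1,0}$ is the shift of $V_k$. So the event $\{V_\infty=\infty\}$ is shift invariant. If it had probability one, then (A1), (A3) and dominated convergence would give
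\[
EV_{k+1}-EV_k=E\big[S_0(V_k'+1)-V_k'\big]\to1+\rho<0,
\]
contradicting monotonicity. Hence $V_\infty<\infty$ a.s.

Since $\rho<\nu/2$, Lemma \ref{lem:abs} and \eqref{time} give $T_{-k}<\infty$ for all $k$. As $\cE_0(T_{-k})=V_k\le V_\infty$, the walk steps from $0$ to $1$ only finitely often. So no site is visited infinitely often, and $X_n\to-\infty$.
\end{proof}

\section{Examples of cookie stacks}\label{sec:ex}

We omit the site index from $S$ and $\Delta$. In the first two subsections we verify (A2) through the sufficient condition
\begin{equation}\label{suff}
E_\mu\Delta(m,d)^2=\nu_0d+o(d),\qquad E_\mu\Delta(m,d)^4=O(d^2),\qquad\text{uniformly in }m.
\end{equation}

\subsection{Stacks with bounded partial sums}

\begin{proof}[Proof of Theorem \ref{thm:cookie}]
Fix a stack $p_j=\w_0(j)$, and write $P$ and $E$ for the law of the corresponding independent arrows $\xi(j)$. Put $D^*=\sup_j|D_j|$ and $s=\langle4p(1-p)\rangle$. Both signs occur infinitely often, since $D^*<\infty$. Condition (A4) is immediate from (B3).

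Let $\tau_m$ be the index of the $m$-th $-1$, with $\tau_0=0$. It has exponential tails. The process $M_j=\sum_{i\le j}\xi(i)-D_j$ is a martingale, and $S(m)-m=M_{\tau_m}+D_{\tau_m}$. Hence
\[
\Delta(m,d)=Y+(D_{\tau_{m+d}}-D_{\tau_m}),\qquad Y=M_{\tau_{m+d}}-M_{\tau_m},\qquad\tau_{m+d}-\tau_m=2d+\Delta(m,d).
\]
By optional stopping, $EY=0$ and
\[
EY^2=E\sum_{\tau_m<j\le\tau_{m+d}}4p_j(1-p_j)\le4E\sum_{\tau_m<j\le\tau_{m+d}}(1-p_j)=4d.
\]
The function $\psi(x)=|x|\wedge(x^2/d)$ satisfies $\psi(x+y)\le4\psi(x)+4\psi(y)$. So $\Gamma_0\le C(1+D^*)$, and (B1) gives (A3).

By (B2), $EY^2=2sd+o(d)$ uniformly in $m$. By Burkholder's inequality, $EY^4\le CE(\tau_{m+d}-\tau_m)^2=O(d^2)$. Thus \eqref{suff} holds with $\nu_0=2s$.

It remains to find the limit of $E[S(m)-m]=ED_{\tau_m}$. From
\[
2(1-p_j)D_j=D_j-\tfrac12(D_j^2-D_{j-1}^2)-\tfrac12(2p_j-1)^2
\]
we see that $r=\langle2(1-p)D\rangle$ exists and equals $\langle D\rangle-(1-s)/2$. Since $\langle1-p\rangle=1/2$, the bounded sequence $c_j=(1-p_j)(D_j-r)$ has $\langle c\rangle=0$.

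Let $w_j=P(\tau_{m-1}<j\le\tau_m)$. Then $P(\tau_m=j)=(1-p_j)w_j$, so
\[
ED_{\tau_m}-r=\sum_jw_jc_j.
\]
The sum $\sum_jw_j=E(\tau_m-\tau_{m-1})$ is at most $2+2D^*$, and
\begin{equation}\label{tv}
\sum_j|w_{j+1}-w_j|=\sum_j|P(\tau_{m-1}=j)-P(\tau_m=j)|\to0\qquad\text{as }m\to\infty.
\end{equation}
To prove this convergence, run two independent copies of the arrows. The difference of their counts of $-1$'s is a time-changed simple random walk, with infinitely many jumps because $\sum p_j(1-p_j)=\infty$. So it hits $1$. From then on, use the same arrows in both copies. In this coupling $\tau_m=\tau'_{m-1}$ for all large $m$, which gives \eqref{tv}.

For $m>l$, replacing $c_j$ by the average of $c_j,\dots,c_{j+l-1}$ changes $\sum_jw_jc_j$ by at most $l\sup_j|c_j|$ times the sum in \eqref{tv}. Letting $m\to\infty$ and then $l\to\infty$ proves (A1) with $\rho_0=r$.

We have found $\rho=\delta-(1-\sigma^2)/2$ and $\nu=2\sigma^2$, and \eqref{par} gives the stated formulas. If $2\delta<-1-\sigma^2$, transience follows from Proposition \ref{prop:trans}. The case $2\delta>1+\sigma^2$ follows by replacing $\w$ with $1-\w$, which reflects the walk and preserves (B1)--(B3).
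\end{proof}

\subsection{Markovian cookie stacks}

\begin{proof}[Proof of Corollary \ref{cor:markov}]
Let $Q_i$ be the state of the cookie chain just after the $i$-th $-1$, with $Q_0=R_1$, and let $\chi_i=S(i)-S(i-1)$. Given the past, the law of $(\chi_i,Q_i)$ depends only on $Q_{i-1}$, and
\[
\kappa^k\le P(\chi_i\ge k\mid Q_{i-1})\le(1-\kappa)^k.
\]
This gives (A4). The kernel of $Q$ dominates $\sum_{i\ge1}\kappa^i\mathsf K^i\ge\kappa^lc\pi$. So $Q$ converges to equilibrium in total variation, exponentially fast and uniformly in the initial state. The stationary mean of $\chi_i$ is $1$, because the proportion of $+1$'s tends to $1/2$ by the law of large numbers for $R$.

Hence $h(r)=\sum_{i\ge1}E[\chi_i-1\mid Q_0=r]$ is bounded, and (A1) holds with $\rho=Eh(Q_0)$. The variables
\[
Y_i=\chi_i-1+h(Q_i)-h(Q_{i-1})
\]
are martingale differences with bounded conditional fourth moments, and $\Delta(m,d)=\sum_{m<i\le m+d}Y_i+O(1)$. The conditional variance of $Y_i$ is a bounded function of $Q_{i-1}$. It is strictly positive, since $\chi_i$ is unbounded and $h$ is bounded. Let $\nu>0$ be its stationary mean. Uniform ergodicity and Burkholder's inequality give \eqref{suff} and (A3).
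\end{proof}

\subsection{Donsker's theorem is not enough}

The idea is to make the stack Brownian on large scales but smooth on slightly smaller ones. Nearby lines then neither merge nor separate, and the walk makes long excursions between them in negligible time.

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Define $t_0=0$, $l_i=4+t_i/\sqrt{\log(3+t_i)}$ and $t_{i+1}=t_i+l_i$. Let $f$ be the continuous function with $f(0)=0$ and slope $\pm l_i^{-1/2}$ on $[t_i,t_{i+1}]$, with independent fair signs. Independently, let $V$ be uniform on $[0,1)$ and let $P(\chi=k)=2^{-k}$ for $k\ge1$. Set
\[
S(m)=\chi\left\lfloor\frac{m+f(m)}\chi+V\right\rfloor .
\]
Since $|f'|\le1/2$, this sequence is non-decreasing, starts from $0$ and tends to infinity. So it defines a stack, whose law we use at every site.

We have $ES(m)=m$, $|S(m)-m-f(m)|\le\chi$ and $E(f(m+d)-f(m))^2\le d$. This gives (A1) with $\rho=0$, and (A3). Condition (A4) holds because $\chi$ is unbounded: $P(S(1)\ge\chi\mid\chi)>0$, and $S(m+d)=S(m)$ has conditional probability at least $1/2$ on $\{\chi\ge3d\}$. The variable $f(t_i)$ is a sum of independent symmetric terms with total variance $t_i$, and $l_i=o(t_i)$. So Donsker's theorem holds, and \eqref{suff} holds with $\nu=1$ for each fixed $m$.

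Suppose that $X_{N^2t}/N$ is $J_1$-tight. Its jumps vanish, so it is $C$-tight. Choose $K$ such that $\max_{t\le N^2}|X_t|\le KN$ with probability at least $3/4$. Call the multiples of $\fl{\eta N}$ in $[-(K+1)N,KN]$ grid sites. If the range bound holds and $\cE_x(N^2)\le\eta N$ at every grid site $x$, then Lemma \ref{lem:comb} and \eqref{time} give
\[
N^2-KN\le2\sum_{x}\ \sum_{x\le y<x+\fl{\eta N}}Z_y^{x,\eta N},
\]
where the outer sum is over grid sites. The right side has mean at most $C(K)\eta N^2$, since $EZ_y^{x,m}\le m+y-x$. So for small $\eta$, with probability at least $1/2$ some grid site has $\cE_x(N^2)>\eta N$.

Fix such an $\eta$, and put $m=\fl{\eta N/2}$ and $m'=m+\fl{N^{0.9}}$. Lines have drift in $[0,1]$ and conditional variance at most $C(Z+1)$. By Doob's inequality there is $c>0$ such that, with probability at least $3/4$, for every grid site $x$ the line $Z^{x,m}$ stays above $\eta N/4$ on $[x,x+cN]$.

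Consider $G=Z^{x,m'}-Z^{x,m}$, stopped when the lower line falls to $\eta N/4$ or below, or when $G$ leaves $[N^{0.8},N^{0.95}]$. Before it is stopped, the relevant slopes of $f$ are at most $C(\log N)^{1/4}N^{-1/2}$ in absolute value. So the relative increments $u_y=(G_y-G_{y-1})/G_{y-1}$ are martingale differences satisfying
\[
|u_y|\le C(\log N)^{1/4}N^{-1/2}+2\chi_yN^{-0.8}.
\]
Over $cN$ sites, $\sum_yEu_y^2\le C\sqrt{\log N}$, and $\max_y|u_y|\le1/2$ with probability tending to one. Since $|\log(1+u)-u|\le u^2$ for $|u|\le1/2$, Doob's inequality gives
\[
\max_y|\log(G_y/G_x)|=O\big(\sqrt{\log N}\big)\qquad\text{in probability.}
\]
So, with probability tending to one, none of these finitely many processes leaves $[N^{0.8},N^{0.95}]$ before it is stopped by the lower line.

Thus, with probability at least $1/4-o(1)$, there is a site $x$ with $\lambda_{x,m'}<N^2$ and $0<G\le N^{0.95}$ on $[x,x+cN]$. By \eqref{lambda}, between times $\lambda_{x,m}$ and $\lambda_{x,m'}$ the walk reaches $x+cN$, and it makes at most $N^{0.95}$ right steps from each site of $[x,x+cN]$. It therefore crosses this interval in $O(N^{1.95})$ steps, before time $N^2$. This contradicts $C$-tightness.
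\end{proof}

\end{document}
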